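\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{note}[thm]{Note}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CCat}{\mathbf{C}}
\newcommand{\FI}{\mathbf{FI}}
\newcommand{\VI}{\mathbf{VI}}
\newcommand{\hL}{\widehat{L}}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
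\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title[Homotopical representation stability]{Homotopical representation stability for families of linear subspace arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gadish proved that, over a category $\CCat$ of $\FI$ type, the complements of a continuous, normal, finitely generated family of subspace arrangements have rational cohomology groups that are finitely generated free $\CCat$-modules. We strengthen this in three ways:
\begin{itemize}
\item Finite generation holds integrally, with neither continuity nor normality, and we determine the optimal bound on the degree of the generators.
\item We give a necessary and sufficient condition for freeness. When it holds, every homotopy invariant of the complements is a free $\CCat$-module.
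\item If there are no hyperplanes, the integral homotopy groups obey the same optimal bound. With hyperplanes this fails, even modulo the action of $\pi_1$.
\end{itemize}
The main tool is a decomposition of an arbitrary homotopy functor of an arrangement complement over the intersection lattice.
\end{abstract}

\maketitle

\section{Introduction}
Remove finitely many proper linear subspaces from a complex vector space. The space $M$ that remains can be examined at three levels of detail:

\vspace{1ex}\noindent\textbf{The lattice:} The intersections of the subspaces, with their codimensions.

\vspace{1ex}\noindent\textbf{Cohomology:} The groups $\Ho^i(M)$, which Goresky--MacPherson \cite{GM} computed from the lattice.

\vspace{1ex}\noindent\textbf{The homotopy type:} In particular the groups $\pi_i(M)$, which already for a single subspace are homotopy groups of spheres.

\vspace{1ex}\noindent We study the last two as the arrangement moves in a family.

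\begin{example}\label{ex:braid}
The braid arrangement $\{z_i=z_j\}$ in $\C^n$, indexed by the category $\FI$ of finite sets and injections.
\end{example}
\begin{example}\label{ex:mk}
For $mk\geq2$, the space $\mathcal{M}^{(n_1,\dots,n_m)}_{m,k}(\C^q)$ of $m$ lists of points in $\C^q$, of lengths $n_1,\dots,n_m$, such that no point occurs at least $k$ times in every list. This family is indexed by $\FI^m$.
\end{example}
\begin{example}\label{ex:Y}
The space $Y^n=\{(t,z_1,\dots,z_n)\in\C^{1+n} \mid z_j\neq0,\ z_j\neq t\}$, which is $\mathcal{M}^{(2,n)}_{2,1}(\C)$ modulo translations.
\end{example}

Building on Church--Ellenberg--Farb \cite{CEF,CEF2}, Gadish \cite{Ga} treated such families as \emph{$\CCat$-arrangements}, for $\CCat$ a category of $\FI$ type. His main theorem \cite[Theorem A]{Ga} concerns those that are continuous, normal and finitely generated, say in degrees $\leq c$. It states that $\Ho^i(M^\bullet;\Q)$ is a finitely generated free $\CCat$-module, and likewise for $\Q_\ell$. His bound on its degree is $i\times c$. He also obtains finite generation from normality alone, and freeness in large degrees from continuity alone.

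For $\CCat=\FI$ more is known. Petersen \cite{Pe} proved integral finite generation for spaces of $n$ points in a variety that avoid prescribed subvarieties. Rapp \cite{Ra} gave stable ranges for diagonal arrangements, and Flynn--Ramos--Young \cite{FRY} applied Gadish's results to arrangements in Specht modules. Kupers--Miller \cite{KM} showed that for simply connected $\FI^{op}$-spaces of finite type, finite generation passes from cohomology to the duals of the homotopy groups; for later work of Gu\`es on configuration spaces see the account in \cite[\S1]{MW}. For configurations in an open manifold, \cite{CEF} explains freeness by maps that introduce new points near infinity.

The present paper has three aims.
\begin{enumerate}
\item[\textbf{(I)}] We remove continuity and normality from Gadish's theorem, work over $\Z$, and find the best possible degree bound.
\item[\textbf{(II)}] We decide exactly when the cohomology is free, and trace freeness to a structure on the spaces.
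\item[\textbf{(III)}] We return to the question of Farb that prompted \cite{Ga}: is there a finiteness property of the spaces that accounts for stability of both $\Ho^i$ and $\pi_i$? The results of \cite{Ga} address $\Ho^i$. Here we treat $\pi_i$ and the Postnikov stages.
\end{enumerate}

\subsection{Statement of the results}
Throughout, $\CCat$ is a connected category of $\FI$ type; a disconnected one can be handled one component at a time. Definitions are recalled in \S\ref{sec:prelim}. We write $M^d$ for the complement at an object $d$, and $M(f):M^d\to M^b$ for the map induced by $f:b\to d$.

A $\CCat$-arrangement has \emph{type $(c,r)$} if it is finitely generated in degrees $\leq c$ and all its subspaces have codimension $\geq r\geq1$. Every finitely generated $\CCat$-arrangement has some type. The groups $\Ho^i$ and $\pi_i$ vanish for $0<i<2r-1$, so we take $i\geq 2r-1$. The object $N\times c$ is defined after Lemma \ref{lem:order}. For $\FI$, $\FI^m$, $\FI_G$ and $\VI$ it is the ordinary multiple $Nc$.

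Call the inclusion-maximal subspaces of an arrangement its \emph{components}. We say that a $\CCat$-arrangement is \emph{exact} if preimages of components are components, and the resulting functor from $\CCat$ to sets preserves pullbacks.

Cohomology has coefficients in a ring $\Lambda$. Over $\C$ it is singular cohomology, and $\Lambda$ is any nonzero commutative Noetherian ring, such as $\Z$. Over a general field $k$ it is \'etale cohomology of $M_{\bar k}$ with its Galois action, and $\Lambda$ is $\Z/\ell^n$, $\Z_\ell$ or $\Q_\ell$ with $\ell\neq\operatorname{char}k$.

\begin{thmx}[\textbf{Representation stability of arbitrary $\CCat$-arrangements}]\label{thm:A}
Let $\A_\bullet$ be any $\CCat$-arrangement of type $(c,r)$.
\begin{enumerate}
\item The $\CCat$-module $\Ho^i(M^\bullet;\Lambda)$ is finitely generated, in degrees $\leq(i-2r+2)\times c$.
\item The modules $\Ho^i(M^\bullet;\Lambda)$ are all free if and only if $\A_\bullet$ is exact. Continuous normal arrangements are exact.
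\item On the objects $d\geq c$, the arrangement $\A_\bullet$ coincides with an exact $\CCat$-arrangement of type $(c,r)$.
\end{enumerate}
\end{thmx}

The remaining theorems are over $\C$. A \emph{homotopy functor} is a functor, of either variance, from the unbased homotopy category of connected spaces to modules over a ring. If there are no hyperplanes then the complements are $2$-connected, and we also allow functors defined only on simply connected spaces. Examples are generalized cohomology, cohomology as a module over the Steenrod algebra, the cohomology of $\pi_1$, and, in the absence of hyperplanes, $\pi_i$.

\begin{thmx}[\textbf{Freeness of the spaces}]\label{thm:B}
Let $\A_\bullet$ be an exact $\CCat$-arrangement. Each map $M(f)$ has a canonical homotopy section $s_f$. These satisfy $s_{gf}\simeq s_gs_f$, and for every pullback square $f_1h_1=f_2h_2$ they satisfy
\[
M(f_2)\circ s_{f_1}\simeq s_{h_2}\circ M(h_1).
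\]
For every homotopy functor $F$, the $\CCat$-module $F(M^\bullet)$ is free. Here $f$ acts through $M(f)$ if $F$ is contravariant, and through $s_f$ if $F$ is covariant.
\end{thmx}

In particular, freeness of the rational cohomology forces freeness of every other homotopy invariant.

\begin{thmx}[\textbf{Finite generation of the homotopy type}]\label{thm:C}
Let $\A_\bullet$ have type $(c,r)$ with $r\geq2$, and put $c_i=(i-2r+2)\times c$. For an object $d$, let $\mathcal P_d$ be the poset of subobjects $b\to d$ with $b\leq c_i$.
\begin{enumerate}
\item The map $\pi_i(M^d)\to\prod_{b\in\mathcal P_d}\pi_i(M^b)$ is split injective for every $d$.
\item If $\A_\bullet$ is exact, then $\pi_i(M^\bullet)$ is a finitely generated free $\CCat$-module over $\Z$, of degree $\leq c_i$.
\item If $\A_\bullet$ is exact, then for every $d$ the map
\[
M^d\longrightarrow\holim_{b\in\mathcal P_d^{op}}M^b
\]
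is an isomorphism on $\pi_j$ for all $j\leq i$.
\end{enumerate}
\end{thmx}

Part (3) rebuilds the $i$-th Postnikov stage of every $M^d$ from the restriction of the diagram to finitely many isomorphism classes of objects. This is our answer to Farb's question. Neither the bounds nor the restriction $r\geq2$ can be improved.

\begin{thmx}[\textbf{Sharpness}]\label{thm:D}
\leavevmode
\begin{enumerate}
\item Suppose that $\CCat$ has finite $\Hom$-sets and that $c$ is not a minimal object. For each $r\geq1$ there is a continuous normal $\CCat$-arrangement of type $(c,r)$ such that, for all $i\geq2r-1$, the module $\Ho^i(M^\bullet;\Lambda)$ has degree exactly $(i-2r+2)\times c$. If $r\geq2$, so does $\pi_i(M^\bullet)$.
\item Consider Example \ref{ex:Y}, a continuous normal $\FI$-arrangement of type $(1,1)$, and let $n\geq2$. For $i\geq2$, some element of infinite order in $\pi_i(Y^n)$ is killed by all the projections $Y^n\to Y^{n-1}$. For $i\geq3$, the $\Q[\pi_1(Y^n)]$-module $\pi_i(Y^n)\otimes\Q$ is not generated by the images of the sections $Y^{n-1}\to Y^n$.
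\end{enumerate}
\end{thmx}

One case is not decided here: we do not know whether, in the presence of hyperplanes, $\pi_2(M^\bullet)$ is always generated in bounded degree over the group ring of $\pi_1$.

Theorems \ref{thm:B} and \ref{thm:C} are proved in \S\ref{sec:steps}. The proof of Theorem \ref{thm:A} begins there and is completed in \S\ref{sec:criterion}. Theorem \ref{thm:D} is proved in \S\ref{sec:sharp}. In \S\ref{sec:applications} we deduce polynomial formulas for integral homotopy groups and better ranges for Example \ref{ex:mk}.

\section{Preliminaries}\label{sec:prelim}
The definitions in this section are those of \cite{Ga}.

\begin{definition}[\textbf{Arrangements}]
An \emph{arrangement} $(V,L)$ is a finite dimensional vector space with a finite, intersection-closed set of proper subspaces. Its complement is $M=V-\bigcup L$. The elements of $\hL=L\cup\{V\}$ are the \emph{flats}, and $x\leq y$ means $x\supseteq y$. They form a lattice, in which the join is $x\cap y$ and the meet $x\wedge y$ is the smallest flat containing $x$ and $y$. We write $\cd(x)$ for the codimension, and $\hgt(x)$ for the greatest length $l$ of a chain $V=y_0<\dots<y_l=x$.
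\end{definition}

\begin{definition}[\textbf{$\CCat$-arrangements}]
A \emph{$\CCat$-arrangement} consists of arrangements $(V^d,L_d)$ and of linear surjections $V(f):V^d\to V^b$, functorial in $f:b\to d$, such that $fL_b\subseteq L_d$. Here $fx=V(f)^{-1}(x)$ is the \emph{translate} of a subspace $x\subseteq V^b$.

It is \emph{generated} by subspaces $x_\alpha\in L_{c_\alpha}$, in \emph{degrees} $c_\alpha$, if every member of every $L_d$ is an intersection of translates of the $x_\alpha$. It is \emph{normal} if each member of $L_d$ that contains $\ker V(f)$ lies in $fL_b$. It is \emph{continuous} if $V^\bullet$ turns pullbacks into push-outs.
\end{definition}

\begin{definition}[\textbf{Categories of $\FI$ type}]
Write $b\leq d$ if there is a morphism $b\to d$, and put $G_d=\Aut(d)$. A small category is \emph{of $\FI$ type} if:
\begin{itemize}
\item morphisms are monic and endomorphisms are invertible;
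\item only finitely many isomorphism classes lie below any object;
\item $G_d$ acts transitively on each nonempty $\Hom(b,d)$;
\item pullbacks and weak push-outs exist.
\end{itemize}
The \emph{weak push-out} $b_1\amalg_pb_2$ of $b_1\leftarrow p\to b_2$ is the initial completion of this diagram to a pullback square.
\end{definition}

If $b\leq d\leq b$, then every morphism $b\to d$ is invertible. Hence the subobjects of any object satisfy the descending chain condition. Because all morphisms are monic, we also have the following.
\begin{itemize}
\item[$(*)$] If $p=b_1\times_db_2$ and $p\to b_j$ factors through $b_j'\to b_j$ for $j=1,2$, then $p=b_1'\times_db_2'$.
\end{itemize}

\begin{lem}[\textbf{The order on objects}]\label{lem:order}
\leavevmode
\begin{enumerate}
\item Given $f:b\to d$ and $h:b\to b'$ with $b'\leq d$, there is $g:b'\to d$ with $gh=f$.
\item Any two objects have a least upper bound.
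\end{enumerate}
\end{lem}
\begin{proof}
For (1), take any morphism $b'\to d$ and correct it by an element of $G_d$.

Weak push-outs show that having a common upper bound is a transitive relation. As $\CCat$ is connected, any $b_1,b_2$ have a common upper bound, and so by pullback a common lower bound. Let $p$ be a maximal common lower bound, and fix morphisms $p\to b_j$. If $d\geq b_1,b_2$, then by (1) there are morphisms $b_j\to d$ that agree on $p$. By maximality $p$ is their pullback. So $b_1\amalg_pb_2\leq d$, and $b_1\amalg_pb_2$ is the least upper bound.
\end{proof}

By transitivity, the isomorphism class of $b_1\amalg_pb_2$ depends only on those of $b_1$, $b_2$ and $p$. There are therefore finitely many \emph{$N$-fold weak push-outs} $(\cdots(c\amalg_{p_2}c)\cdots)\amalg_{p_N}c$. We let $N\times c$ be their least upper bound. It increases with $N$.

\begin{lem}[\textbf{Gathering morphisms}]\label{lem:gather}
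Any $N\geq 1$ morphisms $a_j\to d$ with $a_j\leq c$ factor through a single morphism $b\to d$ with $b\leq N\times c$.
\end{lem}
\begin{proof}
Suppose the first $j-1$ of them factor through $b\to d$, and that $b$ maps to a $(j-1)$-fold weak push-out $b'$ of $c$. Put $p=b\times_da_j$. The first $j$ morphisms factor through $b\amalg_pa_j\to d$. By $(*)$, this object maps to $b'\amalg_pc$.
\end{proof}

The next lemma will take the place of both continuity and normality. A \emph{$\CCat$-set} is a functor from $\CCat$ to sets.

\begin{lem}[\textbf{Coincidences between translates}]\label{lem:support}
Let $S$ be a $\CCat$-set on which all morphisms act injectively. Let $f_j:b_j\to d$ and $u_j\in S_{b_j}$ satisfy $f_1u_1=f_2u_2$, and put $p=b_1\times_db_2$.
\begin{enumerate}
\item If $g,g':b_1\to d'$ agree on $p$, then $gu_1=g'u_1$.
\item If $b_1\leq b_2$, then $u_2=gu_1$ for some $g:b_1\to b_2$.
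\end{enumerate}
\end{lem}
\begin{proof}
By injectivity, $u_1$ and $u_2$ have the same image at $b_1\amalg_pb_2$. They therefore have the same image in every completion of $b_1\leftarrow p\to b_2$ to a pullback square. Let $h$ and $h'$ be the structure maps from $d'$ and $b_2$ to $d'\amalg_pb_2$. By $(*)$, both $(hg,h')$ and $(hg',h')$ are such completions. So $hgu_1=h'u_2=hg'u_1$, which gives (1).

For (2), use Lemma \ref{lem:order}(1) to choose $g:b_1\to b_2$ compatible with the maps from $p$. Then $f_2g$ and $f_1$ agree on $p$, so $f_2gu_1=f_1u_1=f_2u_2$.
\end{proof}

\begin{definition}[\textbf{Free modules}]
A \emph{$\CCat$-module} is a functor from $\CCat$ to modules over a ring. It is \emph{free} if it is a direct sum of modules $\Ind_b(P_b)=\Z[\Hom(b,\bullet)]\otimes_{G_b}P_b$, where $P_b$ is a module with a $G_b$-action. The \emph{degree} of a finitely generated free module is the least upper bound of the $b$ with $P_b\neq0$.
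\end{definition}

With one summand for each isomorphism class, $P_b$ is the value at $b$ modulo the images from proper subobjects. So a free module generated in degrees $\leq c$ has degree $\leq c$. Also, $\Ind_b(P_b)_d$ is a sum of copies of $P_b$ indexed by the set $\binom db=\Hom(b,d)/G_b$ of subobjects isomorphic to $b$. It follows that free modules preserve pullbacks. Note that morphisms of $\CCat$, being monic, act injectively under any functor that preserves pullbacks.

Let $S$ be a $\CCat$-set that preserves pullbacks, and let $x\in S_d$. Among the subobjects of $d$ from which $x$ comes there is a least one, $\supp(x)$. We call $x$ \emph{primitive} if $\supp(x)=d$. The following is the mechanism used in \cite[\S3.4]{Ga}.

\begin{lem}[\textbf{Recognizing free modules}]\label{lem:free}
Let $S$ preserve pullbacks. Let $E$ be a $\CCat$-module with decompositions $E_d=\bigoplus_{x\in S_d}E_x$, such that each morphism $f$ maps $E_x$ isomorphically onto $E_{fx}$. Then $E=\bigoplus_{[b]}\Ind_b(P_b)$, where $P_b$ is the sum of the $E_x$ over the primitive $x\in S_b$.
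\end{lem}
\begin{proof}
The elements of $S_d$ with support $f:b\to d$ are exactly the $fx$ with $x\in S_b$ primitive. Thus $E_d=\bigoplus_{[b]}\bigoplus_{[f]\in\binom db}fP_b$, so the natural map from $\bigoplus\Ind_b(P_b)$ is an isomorphism.
\end{proof}

\section{Steps towards homotopical stability}\label{sec:steps}
The first three steps concern a single arrangement $(V,L)$, which is complex until further notice. For a flat $x$ put
\[
M_x=V-\bigcup_{y\in L,\ y\supseteq x}y,\qquad x^\circ=x-\bigcup_{y\in L,\ y\not\supseteq x}y .
\]
Thus $M_x$ is the complement of the subarrangement $L^{\leq x}$. Let $\iota_x:M\to M_x$ be the inclusion. Equalities between maps of spaces are meant in the unbased homotopy category.

\subsection{Step 1 - Local sections}
Let $p\in x^\circ$. Call a convex open neighborhood $B$ of $p$ \emph{small} if it meets only those members of $L$ that contain $x$. Then $B\cap M=B\cap M_x$. This set includes into $M_x$ by a homotopy equivalence, because $M_x$ is invariant under the dilations centered at $p$. We obtain a homotopy class
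\[
\sigma_x:\ M_x\xleftarrow{\ \simeq\ }B\cap M\hookrightarrow M .
\]
It is unchanged when $B$ shrinks, and when $p$ moves within $B\cap x^\circ$. The set $x^\circ$ is connected, being the complement of proper complex subspaces of $x$. So $\sigma_x$ depends only on $x$.

Such sections are familiar for hyperplane arrangements; see \cite{CFR,Da}. What we need are the relations among them.

\begin{lem}[\textbf{Relations among local sections}]\label{lem:sections}
\leavevmode
\begin{enumerate}
\item[(a)] $\iota_x\sigma_x=\mathrm{id}$.
\item[(b)] Let $(V',L')$ be another arrangement, and $\varphi:V\to V'$ a linear surjection with $\varphi^{-1}L'\subseteq L$. Let $x'$ be the smallest flat of $L'$ containing $\varphi(x)$. Then $\varphi(M_x)\subseteq M'_{x'}$ and $\varphi\sigma_x=\sigma_{x'}\varphi$.
\item[(c)] If $z\leq x$, and $\sigma^x_z:M_z\to M_x$ is the section for $L^{\leq x}$, then $\sigma_x\sigma^x_z=\sigma_z$.
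\end{enumerate}
Consequently the self-maps $e_x=\sigma_x\iota_x$ of $M$ satisfy
\begin{equation}\label{eq:idem}
e_xe_y=e_{x\wedge y},\qquad \varphi e_x=e_{x'}\varphi,
\end{equation}
and $e_x=\mathrm{id}$ when $x$ is the top flat.
\end{lem}
\begin{proof}
Part (a) is immediate. In (b), let $p\in x^\circ$ and $u\in L'$. Since $\varphi^{-1}u\in L$, we have $\varphi(p)\in u$ exactly when $\varphi(x)\subseteq u$. Hence $\varphi(p)\in(x')^\circ$. If $u\supseteq x'$ then $\varphi^{-1}u\supseteq x$, so $\varphi(M_x)\subseteq M'_{x'}$. Now compute the two sections using small neighborhoods $B$ of $p$ and $B'$ of $\varphi(p)$ with $\varphi(B)\subseteq B'$.

In (c), a small neighborhood $B$ of $p\in x^\circ$ contains a point of $z^\circ$, as $z^\circ$ is dense in $z\supseteq x$. Let $B'\subseteq B$ be a small neighborhood of that point. Both sides are represented by $B'\cap M\subseteq B\cap M\subseteq M$.

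Finally, apply (b) to the identity of $V$ and $L'=L^{\leq x}$, for which $y'=x\wedge y$. Together with (c) this gives
\[
e_xe_y=\sigma_x(\iota_x\sigma_y)\iota_y=\sigma_x\sigma^x_{x\wedge y}\iota_{x\wedge y}=e_{x\wedge y}.
\]
The other two assertions follow from (b) and (a).
\end{proof}

\subsection{Step 2 - Decomposing a homotopy functor}
Let $F$ be a homotopy functor. Define
\[
F(M)_x=\{v\in F(M)\mid F(e_y)v=v\text{ if }x\leq y,\text{ and }F(e_y)v=0\text{ otherwise}\}.
\]

\begin{prop}[\textbf{Decomposition over the lattice}]\label{prop:decomp}
\leavevmode
\begin{enumerate}
\item $F(M)=\bigoplus_{x\in\hL}F(M)_x$. Natural transformations respect the summands. For functors of the same variance, $F(M)_x\otimes F'(M)_y$ lies in the summand $x\cap y$ of $(F\otimes F')(M)$.
\item The map $\iota_y$ identifies $F(M_y)$ with $\bigoplus_{x\leq y}F(M)_x$, summand by summand. In particular $F(M)_V=F(\mathrm{point})$.
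\item Let $\varphi$ be as in Lemma \ref{lem:sections}(b). The only components of $F(\varphi)$ that can be nonzero are those between $F(M')_u$ and $F(M)_{\varphi^{-1}u}$, for flats $u$ of $L'$. Such a component is an isomorphism if every flat containing $\varphi^{-1}u$ is the preimage of a flat of $L'$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{eq:idem}, $F(M)$ is a module over the monoid ring of $(\hL,\wedge)$. Send $y$ to the indicator function of $\{x\mid x\leq y\}$. This is a ring homomorphism to $\Z^{\hL}$ with a unitriangular matrix, hence an isomorphism, as observed by Solomon \cite{So}. The coordinate idempotents give the decomposition. The claim on tensor products holds because $x\cap y\leq z$ exactly when $x\leq z$ and $y\leq z$.

For (3), note that $u\leq y'$ exactly when $\varphi^{-1}u\leq y$. So $e_{y'}$ acts on $F(M')_u$ by the same scalar as $e_y$ acts on $F(M)_{\varphi^{-1}u}$, for every $y$. Distinct flats give distinct systems of scalars, so the first assertion follows from $\varphi e_y=e_{y'}\varphi$.

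Apply this to $\iota_y$. By Lemma \ref{lem:sections}(a), $F(\iota_y)$ identifies $F(M_y)$ with the image of $F(e_y)$, and (2) follows. Under the last hypothesis of (3) we have $M_{\varphi^{-1}u}=\varphi^{-1}(M'_u)$, which maps to $M'_u$ by a homotopy equivalence. Now use (2).
\end{proof}

For cohomology, decompositions over the lattice go back to Brieskorn \cite{Br} and Goresky--MacPherson \cite{GM}; see Chatzistamatiou \cite{Ch} for the \'etale case. Retractions obeying the first relation of \eqref{eq:idem} also occur in the work of Liu--Peng \cite{LP} on cellular complexes of wonderful models.

\begin{note}[\textbf{\'Etale cohomology}]\label{note:etale}
Proposition \ref{prop:decomp} also holds for \'etale cohomology. Work over $\bar k$ with $\Lambda=\Z/\ell^n$. We use the standard contraction lemma \cite[\S6]{Ve}: if an open set $j:U\to V$ is invariant under the dilations centered at a closed point $p$, then the germ map $\Ho^t(U;\Lambda)\to(R^tj_*\Lambda)_p$ is an isomorphism.

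This applies to $M_x$ at every closed point of $x$, and $M$ agrees with $M_x$ near $x^\circ$. So for $j:M\to V$ the sheaf $R^tj_*\Lambda$ is constant along $x^\circ$, with value $\Ho^t(M_x)$. Since $x^\circ$ is connected, each $\alpha\in\Ho^t(M)$ has the same germs along $x^\circ$ as a unique class $\sigma_x^*\alpha\in\Ho^t(M_x)$. A single closed point of $x^\circ$ suffices to determine this class.

The transpose of Lemma \ref{lem:sections}(a) is clear. That of (b) holds because $\varphi(x^\circ)\subseteq(x')^\circ$ and pullback preserves equality of germs. That of (c) holds because equality of germs is an open condition and every neighborhood of $x^\circ$ meets $z^\circ$. The proof of Proposition \ref{prop:decomp} uses only these relations and invariance under products with affine space. The maps $\sigma_x^*$ are canonical and the flats are defined over $k$, so the decomposition is Galois equivariant. It passes to $\Z_\ell$ and $\Q_\ell$ by taking limits.
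\end{note}

\subsection{Step 3 - The flats that contribute}
Say that a flat has \emph{size $\leq N$} if it is an intersection of flats whose heights add up to at most $N$.

\begin{prop}[\textbf{Vanishing of summands}]\label{prop:vanish}
Suppose that all members of $L$ have codimension at least $r$ and divisible by $q$. Let $x\in L$.
\begin{enumerate}
\item If $\Ho^i(M;\Lambda)_x\neq0$, then $\hgt(x)\leq1+\frac{i-2r+1}{2q-1}$.
\item If $r\geq2$ and $\pi_i(M)_x\neq0$, then $x$ has size $\leq1+\frac{i-2r+1}{\mu}$, where $\mu=\min(2q-1,2r-2)$.
\end{enumerate}
One may always take $q=1$. In both cases $x$ then has size $\leq i-2r+2$.
\end{prop}
\begin{proof}
(1) In the \'etale case it suffices to treat finite $\Lambda$. We show by induction on $x\in\hL$ that $\Ho^i(M)_x\neq0$ implies
\begin{equation}\label{eq:chain}
i\geq2\cd(x)-\hgt(x).
\end{equation}
This is clear for $x=V$. Otherwise, by Proposition \ref{prop:decomp}(2), we may assume that $x$ is the top flat.

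Let $j:M\to V$ be the inclusion. The stalk of $R^tj_*\Lambda$ at $p\in z^\circ$ is $\Ho^t(M_z)$, and the germ map is $\sigma_z^*$. This map is an isomorphism on the sum of the $\Ho^t(M)_y$ with $p\in y$, and it kills the other summands. Hence $R^tj_*\Lambda$ is the direct sum, over all flats $y$, of the constant sheaf on $y$ with value $\Ho^t(M)_y$. The Leray spectral sequence of $M\to V-x$ therefore has
\[
E_2^{s,t}=\bigoplus_{y<x}\Ho^s\bigl(y-x;\Ho^t(M)_y\bigr).
\]
The term indexed by $y$ vanishes unless $s=0$ or $s=2(\cd x-\cd y)-1$. Classes in $\Ho^i(M)_x$ have zero germs on $V-x$, so the edge map to $E_2^{0,i}$ kills them. If one of them is nonzero, there must be $y<x$ with
\[
\Ho^{\,i-2(\cd x-\cd y)+1}(M)_y\neq0.
\]
By induction $i\geq2\cd(x)-\hgt(y)-1$, which proves \eqref{eq:chain}. For $x\in L$ we have $\cd(x)\geq r+q(\hgt x-1)$, and so
\begin{equation}\label{eq:height}
i\geq(2r-1)+(2q-1)(\hgt x-1).
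\end{equation}

(2) We may take $i$ to be least with $\pi_i(M)_x\neq0$. The space $M$ is $2$-connected. So $\Omega M$ is simply connected, and each $e_y$ has a based representative that is unique up to based homotopy.

Write the projection onto the summand $x$ as $\sum_yn_ye_y$ with $n_y\in\Z$. Use loop multiplication, in any order, to form the self-map $\psi=\prod_y(\Omega e_y)^{n_y}$ of $\Omega M$. It induces that projection on homotopy groups. Its mapping telescope $T$ therefore has $\pi_{n}(T)=\pi_{n+1}(M)_x$, via the natural map $\Omega M\to T$. By the Hurewicz theorem for $T$, the composite
\[
\pi_i(M)_x\longrightarrow\Ho_{i-1}(\Omega M;\Z)\longrightarrow\Ho_{i-1}(T;\Z)
\]
is an isomorphism. The Hurewicz map is natural, so $\Ho_{i-1}(\Omega M;\Z)_x\neq0$. This group is finitely generated, and hence $\Ho_{i-1}(\Omega M;\F)_x\neq0$ for some finite prime field $\F$.

The maps $e_y$ act on the Serre spectral sequence of the path fibration with coefficients in $\F$. They act diagonally on $E^2=\Ho_*(M)\otimes\Ho_*(\Omega M)$. So the spectral sequence splits over $\hL$, and it converges to zero in positive degrees. If $\Ho_n(\Omega M)_z\neq0$ with $n>0$, this group must be hit by a differential. Thus $z=z_1\cap z_2$, where $\Ho_j(M)_{z_1}\neq0$ and $\Ho_{n-j+1}(\Omega M)_{z_2}\neq0$ for some $j\geq2$. Iterate until $\Ho_0(\Omega M)$, which lies in the summand $V$, is reached. We obtain
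\[
x=x_1\cap\dots\cap x_l,\qquad\Ho_{j_t}(M;\F)_{x_t}\neq0,\qquad j_t\geq 2,\qquad\sum_t(j_t-1)=i-1 .
\]
No $x_t$ equals $V$. Dualize and apply \eqref{eq:height} to each $x_t$:
\[
i-1\geq l(2r-2)+(2q-1)\sum_t(\hgt x_t-1)\geq(2r-2)+\mu\Bigl(\sum_t\hgt x_t-1\Bigr).\qedhere
\]
\end{proof}

\subsection{Step 4 - Finite generation}
We now return to $\CCat$-arrangements. Without normality, the set of flats containing a given flat can grow under translation. The next lemma shows that this costs nothing in the degree bound.

\begin{lem}[\textbf{Flats descend together with their intervals}]\label{lem:descend}
Let $\A_\bullet$ be finitely generated in degrees $\leq c$, and let $x\in L_d$ have size $\leq N$. Then there is $f:b\to d$ with $b\leq N\times c$ such that every member of $L_d$ containing $x$, including $x$ itself, lies in $fL_b$.
\end{lem}
\begin{proof}
Let $x_\alpha\in L_{c_\alpha}$ be the generators. If a flat $y$ is written as an irredundant intersection of their translates, the partial intersections form a chain, so there are at most $\hgt(y)$ terms. Hence $x$ is an intersection of at most $N$ translates. By Lemma \ref{lem:gather}, $x$ comes from $L_{b_0}$ along some $b_0\to d$ with $b_0\leq N\times c$.

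Let $b$ be the least upper bound of $b_0$ and of those $c_\alpha$ that are $\leq d$. Then $b\leq d$ and $b\leq N\times c$. By Lemma \ref{lem:order}(1), $b_0\to d$ factors through some $f:b\to d$. In particular $x\supseteq\ker V(f)$.

A member of $L_d$ containing $x$ is an intersection of translates $gx_\alpha\supseteq x$. Each of these contains $\ker V(f)$, so $gx_\alpha=fu$ for a subspace $u\subseteq V^b$. Here $c_\alpha\leq d$, and so $c_\alpha\leq b$. Apply Lemma \ref{lem:support}(2) to the $\CCat$-set of all subspaces of $V^\bullet$. It shows that $u$ is a translate of $x_\alpha$. Hence $u\in L_b$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A}(1) and \ref{thm:C}(1)]
Let $F$ be $\Ho^i(-;\Lambda)$ or $\pi_i$, put $N=i-2r+2$, and suppose $F(M^d)_x\neq0$. Then $x\neq V^d$, and $x$ has size $\leq N$ by Proposition \ref{prop:vanish}. Choose $f:b\to d$ by Lemma \ref{lem:descend} and write $x=fu$. By Proposition \ref{prop:decomp}(3), $M(f)$ induces an isomorphism between $F(M^b)_u$ and $F(M^d)_x$, and it connects $F(M^b)_u$ to no other summand.

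So $\Ho^i(M^d)$ is spanned by the images of the $\Ho^i(M^b)$ with $b\leq N\times c$. There are finitely many such $b$ up to isomorphism, and each $\Ho^i(M^b)$ is a finitely generated $\Lambda$-module. For $\pi_i$, projecting the product onto the summands $\pi_i(M^b)_u$, one for each $x$, gives a left inverse.
\end{proof}

\subsection{Step 5 - Freeness}
Let $\A_\bullet$ be exact. The intersections of components form a $\CCat$-arrangement with the same complements, and in this step and the next we replace $\A_\bullet$ by it. This preserves the type. Indeed, a component is by maximality a translate of a single generator, and that generator is itself a component.

For $f:b\to d$, let $t_f\in\hL_d$ be the translate of the top flat of $\hL_b$.

\begin{lem}[\textbf{The lattice of an exact arrangement}]\label{lem:exact}
We have $f\hL_b=\{y\in\hL_d\mid y\leq t_f\}$, and the $\CCat$-set $\hL_\bullet$ preserves pullbacks.
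\end{lem}
\begin{proof}
Let $a$ be a component containing $\ker V(f)$, so that $a=fu$ for a subspace $u$. The two maps $g,g':d\to d\amalg_bd$ have pullback $b$, and $ga=gfu=g'fu=g'a$. By exactness $a$ is the translate of a component at $b$. Every flat $y\leq t_f$ is an intersection of such components, which gives the first claim.

If a flat at $d$ comes from two subobjects, then so does every component containing it. These components come from the pullback by exactness, and hence so does the flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $f:b\to d$. By Lemma \ref{lem:exact}, $M^d_{t_f}=V(f)^{-1}(M^b)$, which maps to $M^b$ by a homotopy equivalence. Define $s_f$ as the inverse of this equivalence followed by $\sigma_{t_f}$. Then
\[
M(f)s_f=\mathrm{id},\qquad s_fM(f)=e_{t_f}.
\]
In particular $M(f)$ can be cancelled on the right. For composable $f$ and $g$, \eqref{eq:idem} gives
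\[
s_gs_fM(f)M(g)=s_ge_{t_f}M(g)=s_gM(g)e_{t_{gf}}=e_{t_g}e_{t_{gf}}=e_{t_{gf}}=s_{gf}M(gf).
\]
So $s_gs_f=s_{gf}$.

For a pullback square, Lemma \ref{lem:exact} gives $t_{f_1}\wedge t_{f_2}=f_2t_{h_2}$. Thus $t_{h_2}$ is the smallest flat containing $V(f_2)(t_{f_1})$. By \eqref{eq:idem} again,
\[
M(f_2)s_{f_1}M(f_1)=M(f_2)e_{t_{f_1}}=e_{t_{h_2}}M(f_2)=s_{h_2}M(f_2h_2)=s_{h_2}M(h_1)M(f_1),
\]
and we cancel $M(f_1)$.

Now let $F$ be a homotopy functor. By Lemma \ref{lem:exact} and Proposition \ref{prop:decomp}(3), $M(f)$ induces an isomorphism between $F(M^b)_x$ and $F(M^d)_{fx}$ for every $x\in\hL_b$. If $F$ is covariant then $s_f$ induces the inverse isomorphism, because $e_{t_f}$ is the identity on the summand $fx$. In either case Lemma \ref{lem:free} applies with $S=\hL_\bullet$.
\end{proof}

By Note \ref{note:etale}, the last paragraph also applies to \'etale cohomology with its Galois action. This proves the ``if'' part of Theorem \ref{thm:A}(2).

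\begin{note}
For Example \ref{ex:braid}, the maps $s_f$ add distant points, as in \cite{CEF}. This example also shows that the homotopy category cannot be avoided. Since $M^0$ is a point and $S_2$ acts freely on $M^2$, there is no equivariant map $M^0\to M^2$.
\end{note}

\subsection{Step 6 - Recovering the spaces}
\begin{proof}[Proof of Theorem \ref{thm:C}(2) and (3)]
The module $\pi_i(M^\bullet)$ is free by Theorem \ref{thm:B}. By Step 4, if $j\leq i$ and $\pi_j(M^d)_x\neq0$, then $\supp(x)\in\mathcal P_d$. So Lemma \ref{lem:free} involves only objects $b\leq c_i$. Each group $\pi_i(M^b)$ is finitely generated by Serre's theorem, and (2) follows.

For (3), choose a base point in $M^d$ and fix $t\geq2$. On $\mathcal P_d^{op}$, the functor $b\mapsto\pi_t(M^b)$ is a finite direct sum of functors $E_x$, indexed by $x\in\hL_d$. Here $E_x(b)$ is $\pi_t(M^d)_x$ if the subobject $b$ contains $\supp(x)$, and is zero otherwise.

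The poset $\mathcal P_d$ is closed under taking subobjects, so $E_x=0$ if $\supp(x)\notin\mathcal P_d$. Otherwise $E_x$ is the right Kan extension of $\pi_t(M^d)_x$ from the single object $\supp(x)$. This Kan extension is exact and preserves injectives. So $\lim E_x=\pi_t(M^d)_x$ and the higher limits vanish.

The Bousfield--Kan spectral sequence $\lim^s\pi_t(M^b)\Rightarrow\pi_{t-s}(\holim M^b)$ is thus concentrated on the line $s=0$, and converges completely \cite[XI.7.1, IX.5]{BK}. The homotopy limit is therefore simply connected, and its $t$-th homotopy group is the quotient $\bigoplus_{\supp(x)\in\mathcal P_d}\pi_t(M^d)_x$ of $\pi_t(M^d)$. For $t\leq i$ this is the whole group.
\end{proof}

\section{A criterion for freeness, and normalization}\label{sec:criterion}
Here we finish the proof of Theorem \ref{thm:A}. The ground field is arbitrary.

\begin{prop}[\textbf{Freeness implies exactness}]\label{prop:converse}
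If $\Ho^i(M^\bullet;\Lambda)$ is free for all $i>0$, then $\A_\bullet$ is exact.
\end{prop}
\begin{proof}
Let $a$ be a component at $b$. Then $M^b_a=V^b-a$. So a generator of $\Ho^{2\cd(a)-1}(V^b-a)\cong\Lambda$ restricts to a nonzero class $\theta_a\in\Ho^*(M^b)_a$.

Let $f:b\to d$, and suppose that $fa\subsetneq y\in L_d$. The map $M^d\to V^b-a$ then factors through $V^d-y$, which has no cohomology in degree $2\cd(a)-1$. So $f\theta_a=0$, which is impossible in a free module. Hence $fa$ is a component.

Next let $p=b_1\times_db_2$, and let a component $a$ at $d$ be a translate of components at both $b_1$ and $b_2$. Then $\theta_a$ comes from both $\Ho^*(M^{b_1})$ and $\Ho^*(M^{b_2})$. Free modules preserve pullbacks, so it comes from $\Ho^*(M^p)$. By Proposition \ref{prop:decomp}(3), $a$ is the translate of a flat at $p$, and that flat must be a component.
\end{proof}

\begin{lem}[\textbf{Sufficient conditions for exactness}]\label{lem:suff}
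If $\A_\bullet$ is normal and $L_\bullet$ preserves pullbacks, then $\A_\bullet$ is exact. This is the case if $\A_\bullet$ is continuous and normal.
\end{lem}
\begin{proof}
By normality, every member of $L_d$ containing $fx$ lies in $fL_b$. So $fx$ is a component exactly when $x$ is, and the first claim follows. If $p=b_1\times_db_2$, continuity says that $\ker(V^d\to V^p)$ is the sum of the kernels of $V^d\to V^{b_j}$. A subspace coming from both $b_1$ and $b_2$ contains this sum, and so comes from $L_p$ by normality.
\end{proof}

This proves Theorem \ref{thm:A}(2). Part (3) is proved for continuous arrangements in \cite[\S4]{Ga}. In general one must also enlarge the ambient spaces, and we do so by sheafification.

\begin{proof}[Proof of Theorem \ref{thm:A}(3)]
Put $W_d=(V^d)^*$. Any two morphisms out of an object of $\CCat$ complete to a commutative square, so $\CCat^{op}$ carries the atomic topology. We use two facts from \cite[III.4--5]{MM}.
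\begin{itemize}
\item A $\CCat$-set $S$ is a sheaf exactly when, for each $f:b\to d$, every $u\in S_d$ that satisfies $gu=g'u$ whenever $gf=g'f$ comes from a unique element of $S_b$.
\item If morphisms act injectively on $S$, then $S$ embeds in its associated sheaf.
\end{itemize}
Thus $W$ embeds in a sheaf $W^+$ of vector spaces, possibly of infinite dimension. By Lemma \ref{lem:support}(1), $W^+$ preserves pullbacks. So does the $\CCat$-set $\Gr$ of its finite dimensional subspaces.

Identify each member of $L_d$ with its annihilator in $\Gr_d$, so that intersections become sums. Define
\[
\overline L_b=\{u\in\Gr_b\mid fu\in L_d\text{ for some }f:b\to d\}.
\]
Completing squares shows that $\overline L_\bullet$ is a sub-$\CCat$-set of $\Gr$ that is closed under sums. Moreover $u\in\overline L_b$ if and only if any given translate of $u$ lies in $\overline L_\bullet$. In particular $\overline L_\bullet$ preserves pullbacks.

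Let $fu\in L_d$, and write $fu$ as a sum of translates $gx_\alpha$ of generators. Each term has the form $fv$ with $v\in\Gr_b$, and $u$ is the sum of these $v$. Each $v$ comes from $\overline L_p$, where $p=b\times_dc_\alpha\leq c$. So $\overline L_\bullet$ is generated in degrees $\leq c$. If $b\geq c$, Lemma \ref{lem:support}(2) shows that $v$ is a translate of $x_\alpha$, and hence $\overline L_b=L_b$. Every object maps to one that is $\geq c$, so all the sets $\overline L_b$ are finite.

Let $\overline V{}^b$ be the dual of $W_b+\sum_{u\in\overline L_b}u$. Taking annihilators, we get a $\CCat$-arrangement $(\overline V{}^\bullet,\overline L_\bullet)$ of type $(c,r)$ that equals $\A_\bullet$ on the objects $\geq c$. It is normal by the definition of $\overline L_\bullet$, so it is exact by Lemma \ref{lem:suff}.
\end{proof}

\section{Sharpness of the results}\label{sec:sharp}
\subsection{The degree bound}
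\begin{proof}[Proof of Theorem \ref{thm:D}(1)]
Let $V^d=\C^{r-1}\times\C^{\binom dc}$, with coordinates $u\in\C^{r-1}$ and $z_S$ for $S\in\binom dc$. Morphisms act by forgetting coordinates. Let $L_d$ consist of the subspaces
\[
x_I=\{u=0,\ z_S=0\text{ for all }S\in I\},\qquad\varnothing\neq I\subseteq\tbinom dc .
\]
This arrangement is continuous and normal, and it is generated by the origin of $V^c=\C^r$. The flat $x_I$ is primitive exactly when no proper subobject of $d$ contains all members of $I$.

The space $M^d_{x_I}$ is homotopy equivalent to the join $S^{2r-3}*(S^1)^I$, which is the $(2r-2)$-fold suspension of a torus. Put $N=i-2r+2$. The $i$-th cohomology of this space is zero for $|I|<N$, and is $\Lambda$ for $|I|=N$. By Proposition \ref{prop:decomp}(2), $\Ho^i(M^d)_{x_I}\neq0$ whenever $|I|=N$. The same holds for integral homology. If $r\geq2$, the suspended torus is a wedge of spheres. Its Hurewicz map is then onto, so $\pi_i(M^d)_{x_I}\neq0$ as well.

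It remains to find, above each $N$-fold weak push-out $b$ of $c$, an object carrying a primitive flat $x_I$ with $|I|=N$. By the universal property, no proper subobject of a weak push-out $b_1\amalg_pb_2$ contains both $b_1$ and $b_2$. By induction, no proper subobject of $b$ contains its $N$ given copies of $c$.

If fewer than $N$ of these copies are distinct, take a minimal object $o\leq c$ and replace $b$ by $b\amalg_oc$. Since $c$ is not minimal, this adds one new copy of $c$. Again no proper subobject contains all the copies. Repeat until there are exactly $N$.
\end{proof}

\subsection{Hyperplanes}
We detect classes in $\pi_i(Y^n)$ by means of the hypersurface $D=\{t=0\}\subset Y^n$. Its preimage in a suitable cover has infinitely many components.

\begin{proof}[Proof of Theorem \ref{thm:D}(2)]
Write $Y=Y^n$, and consider the $\Z^n$-cover
\[
\widetilde Y=\{(t,z,\lambda)\in Y\times\C^n\mid\exp(2\pi\sqrt{-1}\,\lambda_j)=1-t/z_j\text{ for all }j\}.
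\]
It is trivial over the tube $|t|\leq\frac12\min_j|z_j|$ around $D$. The sheets over the tube are indexed by the value $g\in\Z^n$ that $\lambda$ takes on $t=0$. Map the sheet $g$ to a copy $S^2_g$ of the unit disc modulo its boundary by $2t/\min_j|z_j|$, and collapse the rest of $\widetilde Y$. This defines a $\Z^n$-equivariant map $\widetilde Y\to\bigvee_gS^2_g$.

For $i\geq2$ put $l=i-1$. We obtain a homomorphism
\[
K:\pi_i(Y)=\pi_i(\widetilde Y)\longrightarrow\Ho_{l}\Bigl(\Omega\bigvee_gS^2_g;\Q\Bigr)=\Q[\Z^n]^{\otimes l}=\Q[(\Z^n)^l].
\]
The identification is the Bott--Samelson theorem, and by Samelson's theorem $K$ takes Whitehead products to graded commutators up to sign (see \cite{Wh}). The map $K$ is equivariant for $\pi_1(Y)$, which acts on the target by diagonal translation. Write $\Q[\Z^n]=\Q[X_1^{\pm1},\dots,X_n^{\pm1}]$. For $i=2$, the coefficient of $X^g$ is the intersection number with the lift of $D$ indexed by $g$.

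\smallskip\noindent\emph{A class in $\pi_2$.} The coordinates $t$ and $w_j=z_j/t$ identify $Y-D$ with $\C^*\times(\C-\{0,1\})^n$. Let $\tau\in\pi_1(Y-D)$ be a meridian of $D$, and let $\gamma_j$ be a loop around $w_j=1$ in the $j$-th factor. With suitable orientation, $\gamma_j$ acts on $\widetilde Y$ as $X_j$. The commutator $[\gamma_2,\tau]$ lies in the factor belonging to $w_2$, so it commutes with $\gamma_1$. Writing ${}^{\gamma}\tau=\gamma\tau\gamma^{-1}$, this says
\[
{}^{\gamma_1\gamma_2}\tau\cdot({}^{\gamma_1}\tau)^{-1}\cdot\tau\cdot({}^{\gamma_2}\tau)^{-1}=1\quad\text{in }\pi_1(Y-D).
\]
Cap off a null-homotopy in $Y-D$ with four normal discs to $D$. After adjusting by a sign and a translation, we get $\alpha\in\pi_2(Y)$ with
\[
K(\alpha)=P:=(X_1-1)(X_2-1).
\]

\smallskip\noindent\emph{Whitehead products.} Let $i\geq3$. Put $v=(3,\dots,3)$ and choose $\pi_1$-translates $\alpha_1,\dots,\alpha_l$ of $\alpha$ with $K(\alpha_s)=X^{sv}P$. Let $\omega=[\alpha_1,[\alpha_2,\dots,\alpha_l]]\in\pi_i(Y)$ be the iterated Whitehead product. Then
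\[
K(\omega)=\sum_{\rho\in S_l}n_\rho\,X^{\rho(1)v}P\otimes\dots\otimes X^{\rho(l)v}P,\qquad n_{\mathrm{id}}=\pm1 .
\]
Let $\overline K$ be the composite of $K$ with the projection to $\Q[(\Z^n)^l/\Z^n]$, where $\Z^n$ is the diagonal. It is invariant under $\pi_1(Y)$.

The exponents of $P$ lie in $\{0,1\}^n$. So for a tuple $(g_1,\dots,g_l)$ occurring in the term indexed by $\rho$, and for every $j$, the $j$-th coordinates of $g_1,\dots,g_l$ are distinct and their relative order determines $\rho$. Hence different terms of $\overline K(\omega)$ have disjoint supports. The term $\rho=\mathrm{id}$ is nonzero, because the target is an integral domain into which each tensor factor embeds, as $l\geq2$. Thus $\overline K(\omega)$ involves a tuple in which no coordinate is constant.

Now consider the section $Y^{n-1}\to Y$ that omits the index $j$. It is represented by $B\cap Y$, for a small ball $B$ around a point with $t=0$ and $z_j\neq0$. On $B$ the function $1-t/z_j$ stays close to $1$. So any lift of a sphere in $B\cap Y$ meets only sheets $g$ with one fixed $j$-th coordinate. On the image of this section, $\overline K$ therefore involves only tuples whose $j$-th coordinate is constant. It follows that $\omega$ is not in the $\Q[\pi_1(Y)]$-span of the images of the sections.

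\smallskip\noindent\emph{Classes killed by all projections.} Let $\omega$ be as above for $i\geq3$, and let $\omega=\alpha$ for $i=2$. Put $\beta=(\gamma_1-1)\cdots(\gamma_n-1)\,\omega$. Forgetting $z_j$ kills $\gamma_j$, and therefore kills $\beta$. But $K(\beta)$ is a product of nonzero elements of the domain $\Q[(\Z^n)^l]$. So $\beta$ has infinite order.
\end{proof}

\section{Applications}\label{sec:applications}
All arrangements in this section are complex. Since our freeness results hold over $\Z$, they determine the groups up to isomorphism, torsion included.

\begin{cor}[\textbf{Polynomial formulas}]\label{cor:poly}
Let $\A_\bullet$ be any $\FI^m$-arrangement of type $(\bar c,r)$ with $r\geq2$, and fix $i\geq2r-1$. There are finitely generated abelian groups $P_{\bar b}$ such that
\[
\pi_i(M^{\bar n})\cong\bigoplus_{\bar b\leq(i-2r+2)\bar c}P_{\bar b}^{\oplus\binom{n_1}{b_1}\cdots\binom{n_m}{b_m}}
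\]
for all $\bar n\geq\bar c$, and for all $\bar n$ if $\A_\bullet$ is exact. In this range the rank, and the multiplicity of each summand $\Z/p^a$, are polynomials in $\bar n$. The same holds for $\Ho^i(M^{\bar n};\Z)$ for every $r\geq1$.
\end{cor}
\begin{proof}
Pass to an exact arrangement by Theorem \ref{thm:A}(3). Then apply Theorem \ref{thm:C}(2), or Theorem \ref{thm:A}(1) and (2).
\end{proof}

The range $\bar n\geq\bar c$ does not depend on $i$. We next specialize to Example \ref{ex:mk}, for which \cite[Theorem B]{Ga} bounds the degree of the rational cohomology by $\lfloor i/q\rfloor(k,\dots,k)$.

\begin{cor}[\textbf{The spaces $\mathcal M^\bullet_{m,k}$}]
Put $r=q(mk-1)$ and let $i\geq2r-1$. The $\FI^m$-module $\Ho^i(\mathcal M^\bullet_{m,k}(\C^q);\Z)$ is finitely generated and free, of degree at most
\[
\Bigl(1+\Bigl\lfloor\frac{i-2r+1}{2q-1}\Bigr\rfloor\Bigr)(k,\dots,k).
\]
If $r\geq2$, the same holds for $\pi_i(\mathcal M^\bullet_{m,k}(\C^q))$ with denominator $\min(2q-1,2r-2)$.
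\end{cor}
\begin{proof}
The arrangement is continuous and normal \cite[\S6]{Ga}. It is generated in degree $(k,\dots,k)$ by one subspace of codimension $r$, and all its codimensions are divisible by $q$. Combine Proposition \ref{prop:vanish}, Lemma \ref{lem:descend} and Theorem \ref{thm:B}.
\end{proof}

Although Theorem \ref{thm:C} fails in the presence of hyperplanes, the lower central series of the fundamental group still stabilizes. Write $\gr_n\pi_1$ for its $n$-th graded piece.

\begin{cor}[\textbf{Lower central series}]
If $\A_\bullet$ is exact and finitely generated in degrees $\leq c$, then $\gr_n\pi_1(M^\bullet)$ is a finitely generated free $\CCat$-module over $\Z$, of degree $\leq n\times c$.
\end{cor}
\begin{proof}
Inner automorphisms act trivially on $\gr_n\pi_1$, so it is a homotopy functor and Theorem \ref{thm:B} applies. It is a natural quotient of $\Ho_1(-;\Z)^{\otimes n}$. By Proposition \ref{prop:vanish}(1) with coefficients in the finite prime fields, only flats of height one contribute to $\Ho_1$. So only flats of size $\leq n$ contribute to $\gr_n\pi_1$, and Lemma \ref{lem:descend} gives the bound.
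\end{proof}

Finally, the cohomological stability of quotients in \cite[Theorem C]{Ga} holds, in a better range, for every finitely generated arrangement.

\begin{cor}[\textbf{Stability of quotients}]
Suppose the groups $G_d$ are finite, and let $\A_\bullet$ be any $\CCat$-arrangement of type $(c,r)$. For $i\geq 2r-1$, the group $\Ho^i(M^d/G_d;\Q)$ is independent of $d$ for $d\geq(i-2r+2)\times c$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:A}, in this range $\Ho^i(M^d;\Q)$ is a fixed sum of terms $\Ind_b(P_b)_d$ with $b\leq d$. Since $G_d$ is transitive on $\Hom(b,d)$, the coinvariants of such a term are $(P_b)_{G_b}$. The claim follows by transfer.
\end{proof}

\end{document}
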